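\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ptl}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Partial indices of algebraic $2\times2$ matrices\\ in the non-commutative case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Wiener--Hopf factorization of an arbitrary algebraic $2\times2$ matrix is studied.
No commutativity, triangularity or positivity is assumed. It is proved that the partial
indices are bounded by a constant times the degree of the matrix. The constant is determined
by the Riemann surface carrying the entries and does not depend on their coefficients.
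The proof combines Hurd's continuation, a limiting problem governed by a quadratic
differential, and a count of zeros near its turning points. It follows that the number of
auxiliary poles needed in the Wiener--Hopf method can be fixed before the coefficients are
known. It also follows that the singular values of a Hankel operator with an algebraic symbol
have bounded multiplicity.
\end{abstract}

\section{Introduction}

The Wiener--Hopf method \cite{Noble} reduces a diffraction problem with semi-infinite boundaries
to the factorization of a matrix $G(k)$ given on the real axis. For a $2\times2$ matrix
the factorization reads
\begin{equation}
G=U^{-1}\Lambda W,\qquad \Lambda={\rm diag}(b^{\kappa_1},b^{\kappa_2}),\qquad b(k)=\frac{k-i}{k+i}.
\label{fact}
\end{equation}
Here $U^{\pm1}$ are analytic and bounded in the lower half--plane, and $W^{\pm1}$ in the upper one.
The integers $\kappa_1\ge\kappa_2$ are the partial indices. They give the number of free constants
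and of solvability conditions, and they decide whether the factorization is stable \cite{GK}.
Their sum is the winding number of $\det G$. No general method of finding them separately
is known, and this is a main obstacle in the theory (see the review \cite{review}).

The indices can be estimated when $G$ has a special structure. They vanish if the real part
of $G$ is positive definite \cite{GK}. They can be found for rational and for triangular matrices
\cite{CG,Chebotarev}. In the commutative case of Khrapkov and Moiseev \cite{Khrapkov,Moiseev}
the problem becomes a scalar one on a Riemann surface, and the genus controls both
$\kappa_1-\kappa_2$ and the size of Jacobi's inversion problem \cite{Zverovich,Antipov}.
Shanin \cite{Shanin} replaced the inversion problem by two ordinary differential equations.
His formulation allows several extra poles and avoids a discussion of the indices, and his second
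equation requires commutativity. The closest non-commutative result concerns piecewise constant
matrices with $n$ jumps and irreducible monodromy. There the factors obey a linear differential
equation, which gives $\kappa_1-\kappa_2\le n-2$. This inequality is due to Bolibrukh and, in the
present setting, to Ehrhardt and Spitkovsky \cite{ES}.

None of these arguments applies to a general algebraic matrix, since its monodromy matrices
depend on $k$ and do not commute. Rational approximation gives a bound that deteriorates
with the condition number of $G$. As far as we know, it has been unknown whether the indices
stay bounded even in a one-parameter family $G-\lambda I$.

In this paper we prove that
\[
|\kappa_1|,\ |\kappa_2|\le C\deg G
\]
for all algebraic $2\times2$ matrices on a given Riemann surface. In diffraction problems
the surface is fixed by the wavenumbers, so the bound is uniform in impedances, densities
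and all other parameters entering the kernel rationally. The linear order in $\deg G$ is optimal.

The proof is by contradiction and has three steps. First, a row of $U$ is continued by Hurd's
method \cite{Hurd,SD}. Second, we divide the logarithms of its components by a large
number $T$ measuring the monodromy and pass to the limit. Apart from a degenerate case, the limit
is a harmonic map into a tree, described by a quadratic differential $q$. This step gives only
$\kappa_1=o(T)$, which resembles the second main theorem for moving targets \cite{Steinmetz}.
Third, we remove $T$ from the estimate. Away from the zeros and poles of $q$ the argument
principle can be applied with an error independent of $T$. Near these points we magnify the
problem and use induction on their order.

The second step uses known ideas. Subharmonic limits and their lower envelopes come from
the work of Eremenko and Sodin on value distribution \cite{ESo,EFS}, and a minimum over bases
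appears in \cite{Eremenko}. The use of trees for degenerating monodromy goes back to Morgan and
Shalen \cite{MS}; for its relation to quadratic differentials see \cite{FW}.
The main new ingredient is the third step (Theorem~\ref{th3}).

\section{Statement of the problem and analytical continuation}

\subsection{The main theorem}

Fix a compact Riemann surface $X$ covering the $k$-sphere. Fix also a finite set $\Sigma$ containing
$i$, $\infty$ and the affixes of the branch points of $X$. Let $G$ be a $2\times2$ matrix,
continuous and non-singular on $\mathbb R\cup\{\infty\}$. Suppose that on each interval of
$\mathbb R\setminus\Sigma$ it is a branch of a matrix meromorphic on $X$. In particular, the branches
at $+\infty$ and $-\infty$ may differ, as they usually do in diffraction problems.
Denote by $\deg G$ the largest number of poles on $X$ of an entry, counted with multiplicity.
The matrix $G$ is H\"older continuous, so (\ref{fact}) exists, with factors continuous
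up to the boundary \cite{CG}.

\begin{theorem}\label{th1}
There is a constant $C=C(X,\Sigma)$ such that the partial indices of every such matrix obey
\begin{equation}
|\kappa_1|\le C\deg G,\qquad |\kappa_2|\le C\deg G .
\label{main}
\end{equation}
\end{theorem}

The matrices ${\rm diag}(b^n,b^{-n})$ show that the order of growth cannot be improved.
A fractional linear change of $k$ gives the same theorem on the unit circle.

\subsection{Sequences and admissible functions}

A matrix of degree zero is constant. So if Theorem~\ref{th1} is false, there are matrices
$G_\nu$ of degrees $d=d_\nu\ge1$ with $\max_j|\kappa_j|/d\to\infty$. From now on all objects
may depend on $\nu$, and this index is omitted.

We fix a free ultrafilter on the set of indices $\nu$. Limits, equalities and the symbols
$O$, $o$ are understood along it. Thus every sequence in a compact metric space converges.
Note also that an estimate valid for every sequence of values of a parameter is uniform
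in this parameter, since one can take the worst value for each $\nu$.
We write $T\gg d$ if $T/d\to\infty$.

A sequence of meromorphic functions on $X$ with $O(d)$ poles is called {\em admissible}.
Such sequences form a field $\A$ containing all sequences of constants. Let $a\in\A$, $a\ne0$.
Representing $\log|a|$ by Green's function of $X$, we get in any fixed coordinate disc
\begin{equation}
\frac{a'(z)}{a(z)}=\sum_l\frac{\pm1}{z-c_l}+O(d),
\label{logder}
\end{equation}
where the sum has $O(d)$ terms. Below $\theta=\arg z$, and $dA$ is the area element.

\begin{proposition}\label{p1}
Let $a\ne0$ be admissible, or be a root of a monic quadratic equation with admissible
coefficients. Then in a coordinate disc
\begin{equation}
\int_{|z-c|<\varrho}\bigl|\nabla\log|a|\bigr|\,dA=\varrho\,O(d),\qquad
\int\bigl|\ptl_\theta\log|a|\bigr|\,\frac{dA}{|z|^2}=O(d).
\label{grad}
\end{equation}
\end{proposition}

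For admissible $a$ this follows from (\ref{logder}) and from the inequality
$|\ptl_\theta\log|z-c||\le\min(|z|,|c|)/|z-c|$. For the roots of $a^2-a_1a+a_2=0$ use the identity
\[
\max\log|a|=\frac1{2\pi}\int_0^\pi\log|a_1^2-4a_2\cos^2t|\,dt .
\]
It gives (\ref{grad}) for the larger of the two logarithms, and their sum is $\log|a_2|$.
The proposition is proved.

Let $m(a)$ be the mean value of $\log|a|$ with respect to a fixed area form, with $m(0)=-\infty$.
By (\ref{grad}) and Poincar\'e's inequality,
\begin{equation}
\|\log|a|-m(a)\|_{W^{1,1}}=O(d).
\label{const}
\end{equation}
Hence $m(a_1a_2)=m(a_1)+m(a_2)$ and $m(a_1+a_2)\le\max(m(a_1),m(a_2))+O(d)$.

The lift of the real axis to $X$ consists of finitely many arcs that are straight in suitable
coordinates. Applying (\ref{logder}) to $\det G$, we get $\kappa_1+\kappa_2=O(d)$. Therefore
\begin{equation}
\kappa\equiv\kappa_1\gg d .
\label{contra}
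\end{equation}
Our aim is to show that (\ref{contra}) is impossible.

\subsection{Continuation of the factor}

Replace $X$ by its Galois closure over the sphere. This multiplies degrees by a constant and
adds no branch affixes. Now every branch of a function meromorphic on $X$ is again meromorphic on $X$.
Let $P\subset X$ be the preimage of $\Sigma$, and let $\tilde X$ be the universal covering of
$X\setminus P$. A {\em sector}\/ is a lift to $\tilde X$ of a set $0<|z|<1$, $\theta_1<\theta<\theta_2$,
where $z$ is a coordinate centred at a point of $P$ and $\theta_1,\theta_2$ are any fixed numbers.

Continue $U$ across the real axis by the relations $U=\Lambda WG^{-1}$ and $\Lambda W=UG$,
as in \cite{Hurd,SD}. The result is a meromorphic matrix on $\tilde X$. On each component of the
preimage of a half--plane it equals $U(k)R$ or $\Lambda(k)W(k)R$. Here $R$ is a product of
branches of $G^{\pm1}$, and the number of factors depends only on the component.
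So $R$ is admissible.

Let $s$ be the first row of the continued matrix and $D$ its determinant. A compact set or a sector
meets only finitely many components. Thus we have the following two properties.
\begin{itemize}
\item[(S1)] For each covering transformation $\sigma$ there is $H_\sigma\in GL_2(\A)$ with
$s\circ\sigma=sH_\sigma$ and $D\circ\sigma=D\det H_\sigma$.
\item[(S2)] On each compact set and each sector the functions $s$, $D$, $1/D$ have $O(d)$ poles.
Near the vertex of a sector they become bounded after multiplication by $z^n$ with $n=O(d)$.
The bound may depend on $\nu$.
\end{itemize}
Moreover, at a point $z_*\in P$ over $k=i$, property (S2) remains true for $z^{-\kappa}s$.

We shall also need these data on a disc. Let $Z$ be $X$ or the unit disc. In the second case
$P=\{0\}$ or $P=\emptyset$, and all functions are defined in a slightly larger disc.
A {\em system}\/ on $Z$ consists of a field $\A$, which contains the constants and obeys
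(\ref{logder}), and of functions $s\not\equiv0$, $D\not\equiv0$ obeying (S1) and (S2) on the
universal covering $\tilde Z$ of $Z\setminus P$. Means $m(a)$ are then taken over $Z$.

Consider a substitution $z=c_\nu+\varrho_\nu\phi(t)$, where $\varrho_\nu>0$ and $\phi$ is a fixed
conformal map. It turns a system into a system on the $t$-disc if it takes $t=0$ to a puncture,
or if its image avoids the punctures and stays in a fixed compact set or sector. All magnifications
below are of this kind.

For a column $v\in\A^2$ put
\[
\ell_v=\log|sv|-\tfrac12\log|D| .
\]
Call a sequence of functions {\em almost subharmonic}\/ if their Laplacians are measures whose
negative parts have mass $O(d)$ on compact sets. Such functions become subharmonic after adding
potentials that are $O(d)$ in $W^{1,1}_{\rm loc}$. By (S2), $\ell_v$ is almost subharmonic on $\tilde Z$
unless $sv\equiv0$.

\subsection{Behavior at a puncture}

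Take a system on the disc with $P=\{0\}$. Let $M=H_\sigma$, where $\sigma$ increases $\theta$ by $2\pi$.
Let $\mu(z)$ be an eigenvalue of $M$ and $\mu_*$ the other one. For $v\in\A^2$ with $sv\not\equiv0$ put
$\lambda_\mu=\frac12\log|\mu/\mu_*|$, $v_\mu=Mv/\mu-v$, and
\begin{equation}
\xi_v=\max_\mu\,\max\Bigl\{\ell_v-\frac{\theta\lambda_\mu}{2\pi},\ \
\ell_{v_\mu}+\frac{\theta\lambda_\mu}{2\pi}+2|\lambda_\mu|-\log|z|\Bigr\}.
\label{xi}
\end{equation}

\begin{proposition}\label{p2}
There is a single--valued function $\Psi_v$, almost subharmonic in the whole disc $|z|<1$,
such that $|\Psi_v-\xi_v|\le{\rm const}$ for $|\theta|\le2\pi$.
\end{proposition}

To prove this, note that $Mv_\mu=\mu_*v_\mu$. So $\sigma$ does not change the second expression
in (\ref{xi}). In the first one it replaces $\ell_v$ by $\ell_{v+v_\mu}$. For $-2\pi\le\theta\le0$
the exponential of the first expression thus changes by at most $|z|$ times the exponential
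of the second. Hence $|\xi_v\circ\sigma-\xi_v|\le|z|$.

Define $\Psi_v(z)$ as the maximum of $\xi_v-|z|\theta^2$ over the lifts of $z$ with $|\theta|\le2\pi$.
Lifts with $|\theta|$ close to $2\pi$ never give the maximum. Therefore, outside a finite set,
\[
\Delta\Psi_v\ge-\frac{|\ptl_\theta\lambda_\mu|}{\pi|z|^2}-\frac{\rm const}{|z|}.
\]
The right--hand side has integral $O(d)$ by Proposition~\ref{p1}. At each exceptional point $c$,
including the origin, $\Psi_v+n_c\log|z-c|$ is bounded above, and $\sum n_c=O(d)$ by (S2).
So the negative point masses also total $O(d)$, and the proposition follows.

For a basis $(e_1,e_2)$ of $\A^2$ put $N=\max(\ell_{e_1},\ell_{e_2})$ and
$\Psi=\max(\Psi_{e_1},\Psi_{e_2})$, omitting a term with $se_j\equiv0$. With $M$ written in this basis,
we have for $|\theta|\le2\pi$
\begin{equation}
N-C\le\Psi\le N+C\log\frac{\|M\|}{|\det M|^{1/2}}-\log|z|+C ,
\label{PsiN}
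\end{equation}
where $C$ is absolute. On a disc without a puncture we put $\Psi=N$ on a fixed lift.

\section{The limiting problem}

\subsection{Subharmonic limits}

Fix a system on $Z$ and a sequence $T\gg d$. Put
\[
\OO=\{a\in\A:\ m(a)\le O(T)\},\qquad \val a=\lim m(a)/T\in[-\infty,\infty)\quad(a\in\OO).
\]
Then $\OO$ is a valuation ring of $\A$. Its quotient by the ideal $\{\val a=-\infty\}$ is a field
$\mathcal K$ with the non-Archimedean absolute value $e^{\val a}$. Normalize the monodromy by
\[
\hat H_\sigma=e^{-m(\det H_\sigma)/2}H_\sigma .
\]

Call a basis $(e_1,e_2)$ {\em controlled}\/ if three conditions hold: $m(\det(e_1,e_2))=0$;
all $\hat H_\sigma$ have entries in $\OO$ in this basis; and the functions $\Psi/T$ are bounded
in $L^1_{\rm loc}$ on coordinate discs covering $Z$.

Let such a basis be given. Then $N\circ\sigma-N=O(T)$ in $L^1_{\rm loc}$. By the compactness theorem
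for subharmonic functions, each $v\in\OO e_1+\OO e_2$ has a limit
\[
x_v=\lim\ell_v/T .
\]
Either $x_v\equiv-\infty$, or $x_v$ is subharmonic on $\tilde Z$ and the convergence is in
$W^{1,1}_{\rm loc}$. By Proposition~\ref{p2} and (\ref{PsiN}), the function
$x_*=\max(x_{e_1},x_{e_2})\not\equiv-\infty$ is bounded above near the vertex of every sector.
By (\ref{const}),
\begin{equation}
x_{av}=\val a+x_v,\qquad x_{v+w}\le\max(x_v,x_w),\qquad x_v\circ\sigma=x_{\hat H_\sigma v}.
\label{ultra}
\end{equation}
In particular $x_v$ depends only on the class of $v$ in $\mathcal K^2$. For each basis $(v,w)$ of
$\mathcal K^2$ define
\begin{equation}
u_{vw}=x_v+x_w-\val{\det(v,w)},\qquad u=\inf_{v,w}u_{vw}.
\label{udef}
\end{equation}
By (\ref{ultra}), $u$ is single--valued on $Z\setminus P$.

\begin{theorem}\label{th2}
{\bf a)} Either $u\equiv-\infty$, or $u$ extends to a subharmonic function on $Z$.

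{\bf b)} If $u\equiv-\infty$, then every $x_v-x_*$ is a constant (possibly $-\infty$).

{\bf c)} If $u$ is harmonic on $Z$, then there is a quadratic differential $q(z)\,dz^2$, holomorphic
on $Z\setminus P$, such that for every non-zero $v\in\mathcal K^2$
\begin{equation}
\bigl(4\,\ptl_z(x_v-u/2)\bigr)^2=q\qquad\mbox{almost everywhere.}
\label{hopf}
\end{equation}
At the points of $P$ it has at most double poles, and the leading coefficient of a double pole
is negative.
\end{theorem}

We start with part a). We use a consequence of the theorem of Eremenko, Fuglede and Sodin \cite{EFS}:
{\em if finitely many functions are subharmonic in a plane domain, and the minimum of any two of them
is subharmonic, then the minimum of all of them is subharmonic.}

If $x_v\equiv-\infty$ for some $v\ne0$, then $u\equiv-\infty$. Otherwise take pairwise independent
$e,v,w$ and put
\[
y_1=x_e+\val{\det(v,w)},\quad y_2=x_v+\val{\det(w,e)},\quad y_3=x_w+\val{\det(e,v)}.
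\]
The linear relation between $e,v,w$ shows that $y=\max y_j$ is attained at least twice at every point.
Hence $\min(y+y_i,y+y_j)=y_i+y_j$ for $i\ne j$, and so $y+\min y_j$ is subharmonic.
If $c$ denotes the sum of the three constants $\val{\det(\cdot,\cdot)}$ above, then
\[
\min(u_{ev},u_{ew})=y+\min y_j-c\le u_{vw}.
\]
Fix $e$. We see that $u=\inf_vu_{ev}$, and that the minimum of any two functions $u_{ev}$ is subharmonic.
By the quoted theorem the same holds for any finite number of them. So $u$ is the limit of a
decreasing net of subharmonic functions, and it is subharmonic or identically $-\infty$.
Since $u\le2x_*$, the punctures are removable.

For part b), suppose that $x_v,x_w\not\equiv-\infty$ and that $x_v-x_w$ is not constant. Then $(v,w)$
is a basis, and the set $E$ where $\nabla(x_v-x_w)\ne0$ has positive measure. Each level set of
$x_v-x_w$ meets $E$ in a null set. Hence
\[
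x_{a_1v+a_2w}=\max(\val{a_1}+x_v,\val{a_2}+x_w)\quad\mbox{almost everywhere on }E.
\]
It follows that $u_{v'w'}\ge u_{vw}$ almost everywhere on $E$ for each basis $(v',w')$.
If $u\equiv-\infty$, the finite minima tend to $-\infty$ uniformly on compact sets by Dini's theorem.
This is a contradiction.

\subsection{The quadratic differential}

Let us prove part c). Subtract $u/2$ from all $x_v$, so that $u=0$. Then for each $z$ the function
$\psi(z):v\mapsto x_v(z)$ is the logarithm of an ultrametric norm on $\mathcal K^2$, normalized by
$\inf u_{vw}=0$.

Such norms, with the distance $\sup_v|x_v-x_v'|=\sup_v(x_v-x_v')$, form a complete $\mathbb R$-tree.
It is the completion of the Bruhat--Tits tree of $\mathcal K$ \cite{MS,Parreau}. The norms diagonal in a
basis $(v,w)$ form a line, and $u_{vw}$ is twice the distance to it. The difference $x_v-x_w$ is twice
the coordinate of the projection onto this line, and it is locally constant off the line.

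The map $\psi$ is continuous. Indeed, choose $v,w$ with $u_{vw}(z_0)<\epsilon$. The functions $x_v,x_w$
are upper semicontinuous and $u_{vw}\ge0$. So near $z_0$ each of them varies by $O(\epsilon)$,
and so does $\psi$. For any point $o$ of the tree, $\dist(\psi,o)=\sup_v(x_v-o_v)$ is therefore
a continuous subharmonic function.

The functions $x_v$ are continuous and subharmonic, so they lie in $W^{1,2}_{\rm loc}$.
Almost everywhere, $\nabla x_v=-\nabla x_w$ where $u_{vw}=0$, and $\nabla x_v=\nabla x_w$ elsewhere.
Distances in the image of $\psi$ are given by a supremum over countably many $v$. Hence $\psi$ has
locally finite energy, and its pull-back metric is $(dx_v)^2$ for any $v$.

We use the following facts (\cite[\S\S1.12, 2.2, 2.4]{KS} and \cite[\S3]{FW}).
{\em For a finite-energy map $\psi$ of a disc into a complete $\mathbb R$-tree there is an energy
minimizer $\psi_1$ with the same trace, and $\dist(\psi,\psi_1)\in W^{1,2}_0$. The minimizer is locally
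Lipschitz, it pulls convex functions back to subharmonic ones, and the $(2,0)$-part of its
pull-back metric is holomorphic.}

Apply this in a small disc. If $\psi(z_0)\ne\psi_1(z_0)$, let $o$ be the midpoint between these points.
Near $z_0$ we have $\dist(\psi,\psi_1)=\dist(\psi,o)+\dist(\psi_1,o)$. So $\dist(\psi,\psi_1)$ is subharmonic
in the disc, and hence it vanishes. This proves (\ref{hopf}). By (\ref{ultra}), $q$ is single--valued.

Suppose that $\zeta=\int\sqrt q\,dz$ maps a domain $\Omega\subset\tilde Z$ conformally onto a domain
that meets each vertical line in a connected set. We call such an $\Omega$ {\em simple}. By (\ref{hopf})
and subharmonicity,
\begin{equation}
\mbox{on $\Omega$, each $x_v-u/2$ is a convex function of $\re\zeta$ with slopes $\pm\tfrac12$.}
\label{convex}
\end{equation}

It remains to consider a puncture. Near the vertex of a sector, $x_{e_1}$ and $x_{e_2}$ are bounded above
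and their sum is non-negative. So they are bounded. Caccioppoli's inequality gives
$\int_{\varrho<|z|<2\varrho}|q|\,dA=O(1)$ as $\varrho\to0$. Thus the pole is at most double.
At a double pole we have $\zeta=\alpha\log z$ in a suitable coordinate. By (\ref{convex}), boundedness
along a radius forces $\re\alpha=0$. Theorem~\ref{th2} is proved.

\section{Counting the zeros}

\subsection{Adapted bases}

For a basis $B=(v,w)$ of $\A^2$ introduce the functions
\begin{equation}
f=\frac{sv}{sw},\qquad Y=\frac{(sv)(sw)}{D\det(v,w)} .
\label{fY}
\end{equation}
Composition with $\sigma$ turns them into the functions of the basis $H_\sigma B$. The function $Y$ has
$O(d)$ poles on each compact set and each sector. We say that $B$ is {\em adapted}\/ to $q$ on a domain
free of zeros of $q$ if
\[
f'/(Tf)\to\sqrt q\quad\mbox{in }L^1_{\rm loc}
\]
there, for one of the two branches of the root.

\begin{proposition}\label{p3}
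In the situation of Theorem~\ref{th2}\,c), let $\Omega$ be simple and let $I$ be a compact interval in
$\re\zeta(\Omega)$. Then some basis is adapted on the part of $\Omega$ where $\re\zeta\in I$.
\end{proposition}

Take $t_1<t_2$ in $\re\zeta(\Omega)$ to the right of $I$, and a basis with $u_{vw}-u<t_2-t_1$ at
$\re\zeta=t_2$. Since $u_{vw}-u\ge0$ at $t_1$, one of the two functions in (\ref{convex}) has slope
$-\frac12$ somewhere in $(t_1,t_2)$, and hence on $I$. Arguing on the left, we get a vector with
slope $+\frac12$ on $I$. These two vectors form the required basis.

Now compare two bases. Let $\tilde v=a_{11}v+a_{12}w$ and $\tilde w=a_{21}v+a_{22}w$. If
$a_{11}a_{22}\ne0$, put $\varepsilon_1=a_{12}/(a_{11}f)$ and $\varepsilon_2=a_{21}f/a_{22}$. Then
\begin{equation}
\frac{\tilde f}{f}=\frac{a_{11}}{a_{22}}\,\frac{1+\varepsilon_1}{1+\varepsilon_2},\qquad
\frac{\tilde Y}{Y}=\frac{(1+\varepsilon_1)(1+\varepsilon_2)}{1-\varepsilon_1\varepsilon_2}.
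\label{switch}
\end{equation}

\begin{proposition}\label{p4}
Let $h$ be a non-constant harmonic function near the closure of a bounded Lipschitz domain $\Omega$,
and let $\Omega'\subset\Omega$ be compact. There are positive $\delta_0,c_0,C$ with the following property.
Let $T\gg d$ and $0<\delta\le\delta_0$. Suppose that $T^{-1}\nabla\log|f|$ and $T^{-1}\nabla\log|\tilde f|$
differ from $\nabla h$ by at most $\delta$ in $L^1(\Omega)$.

{\bf a)} Then $a_{11}a_{22}\ne0$, and $T^{-1}\log|\varepsilon_{1,2}|\le-c_0+\eta$ on $\Omega'$, where
$\|\eta\|_{W^{1,1}(\Omega)}\le C\delta$.

{\bf b)} If also $\log|f|$ and $\log|\tilde f|$ are $O(T)$ in $L^1(\Omega)$, and
$m(\det B)=m(\det\tilde B)=0$, then $(a_{ij})\in GL_2(\OO)$.
\end{proposition}

For part a), multiply $v$ and $\tilde v$ by constants, which does not change $\varepsilon_{1,2}$.
We may then assume that $T^{-1}\log|f|$ and $T^{-1}\log|\tilde f|$ are within $C\delta$ of $h$ in $W^{1,1}$.
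Put $A_{ij}=m(a_{ij})/T$ and
\[
g(t)=\max(t+A_{11},A_{12})-\max(t+A_{21},A_{22}).
\]
The sets $\{|h-t|<\epsilon\}$ have small measure for small $\epsilon$, uniformly in $t$. So cancellation
in $\tilde f=(a_{11}f+a_{12})/(a_{21}f+a_{22})$ occurs only on a small set. By (\ref{const}), $g(h)-h$ is
small outside a set of small measure, where ``small'' means tending to zero with $\delta_0$.

The slope of $g$ is $1$ on the interval $(A_{12}-A_{11},A_{22}-A_{21})$ and is non-positive elsewhere.
So $a_{11}a_{22}\ne0$, and this interval covers $h(\Omega)$ up to a small length. Since $h(\Omega')$ is a
compact subset of the open interval $h(\Omega)$, part a) follows.

In part b) we now have $m(a_{11}a_{22})=m(\det(a_{ij}))+O(d)=O(d)$. By a) and (\ref{switch}),
$m(a_{11}/a_{22})=O(T)$, while $m(a_{12}/a_{11})$ and $m(a_{21}/a_{22})$ are at most $O(T)$.
This gives the claim.

\subsection{The index of a contour}

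By Fubini's theorem, a function that is small in $W^{1,1}$ is uniformly small on most arcs of a smooth
family of parallel arcs. Suppose that finitely many bases and admissible functions $a$ are given.
Then any smooth arc can be moved slightly, in a way depending on $\nu$, so that
\begin{itemize}
\item it avoids the zeros and poles of the functions involved;
\item the limits that hold in $W^{1,1}$ hold uniformly on it;
\item $\int|a'/a|\,|dz|=O(d)$ along it.
\end{itemize}
Such arcs are called {\em clean}. In every argument the bases are chosen first and the clean arcs afterwards.

If two bases are adapted near a clean arc, then Proposition~\ref{p4} and (\ref{switch}) give
$\tilde Y/Y\to\pm1$ on it. The sign appears when the vectors of one basis have to be interchanged.
Split a clean closed curve $\Gamma$ into a fixed number of arcs, each with an adapted basis, and put
\[
\ind\Gamma=\frac1{2\pi}\sum_{\rm arcs}\int d\arg Y .
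\]
Up to $o(1)$ this number does not depend on the splitting, the bases or the lifts.

\begin{proposition}\label{p5}
In the situation of Theorem~\ref{th2}\,c), let $q\not\equiv0$.

{\bf a)} If a compact region $Z'\subset Z\setminus P$ contains no zeros of $q$ and is bounded by clean
curves, then $\ind\ptl Z'\ge-O(d)$.

{\bf b)} A small clean circle $\Gamma$ about a double pole of $q$ has $\ind\Gamma\ge-O(d)$.
\end{proposition}

For part a), cut $Z'$ by clean arcs into a fixed number of cells, each having an adapted basis by
Proposition~\ref{p3}. Apply the argument principle to $Y$ in each cell. The interior arcs cancel up to
$o(1)$, and there are only $O(d)$ poles.

For part b), take a coordinate with $\re\zeta=\beta\theta$, $\beta>0$, and a basis $(v,w)$ adapted for
$|\theta|\le4\pi$. Then $(Mv,Mw)$ is adapted for $|\theta|\le2\pi$, and
$T^{-1}\log|\tilde f/f|\to2\pi\beta$. So $\varepsilon_{1,2}\to0$ and $a_{22}/a_{11}\to0$ on $\Gamma$. The function
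\[
Q=\frac{\bigl((sv)(sMw)-(sw)(sMv)\bigr)^2}{D^2\det(v,w)^2\,(\tr^2M-4\det M)}
\]
is single--valued by (S1). It is meromorphic in the disc and has $O(d)$ poles by (S2). On $\Gamma$,
\[
\frac Q{Y^2}=\frac{\bigl(a_{22}(1+\varepsilon_2)-a_{11}(1+\varepsilon_1)\bigr)^2}
{(a_{11}-a_{22})^2+4a_{11}a_{22}\varepsilon_1\varepsilon_2}\to1 .
\]
The argument principle for $Q$ completes the proof.

\section{Turning points}

\subsection{The local estimate}

Let $p$ be a positive integer. Put $\Phi(z)=z^{p/2}$, $\theta_j=(2j+1)\pi/p$, and
\[
S_j=\Bigl\{|\theta-\theta_j|<\frac{3\pi}{2p}\Bigr\},\qquad
\hat S_j=\Bigl\{|\theta-\theta_j|<\frac{2\pi}{p}\Bigr\}.
\]
The function $\Phi$ maps $\hat S_j$ onto the plane cut along a vertical ray.

\begin{theorem}\label{th3}
Take a system on the unit disc, with $p\ge1$ if $P=\{0\}$ and $p\ge3$ if $P=\emptyset$. Let $T\gg d$.
For $j=0,\dots,p-1$, let $B_j=(v_j,w_j)$ be a basis with
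\begin{equation}
f_j'/(Tf_j)\to\Phi'\quad\mbox{in }L^1_{\rm loc}(\hat S_j\cap\{0<|z|<1\}).
\label{hyp}
\end{equation}
Then $\ind\Gamma\ge-O(d)$ for every clean circle $\Gamma$ about the origin whose radius has a limit
in $(\frac18,\frac14)$.
\end{theorem}

In the situation of Theorem~\ref{th2}\,c), this applies at each zero of $q$ and at each point of $P$
other than a double pole. Indeed, let $p-2$ be the order of $q$ there. In a suitable coordinate defined
for $|z|<2$, $q$ is a positive multiple of $\Phi'^2$. The factor can be absorbed in $T$, and
Proposition~\ref{p3} gives the bases $B_j$.

We prove the theorem by induction on $p$, first for $P=\emptyset$ and then for $P=\{0\}$.
The argument covers the initial values of $p$ as well. Suppose the conclusion fails.
Then there is a sequence $K$ with
\begin{equation}
d\ll K\ll T,\qquad \ind\Gamma\le-K .
\label{K}
\end{equation}
Put $B_p=M^{-1}B_0$, with the two vectors interchanged if $p$ is odd ($M=I$ if $P=\emptyset$). Then
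$f_p(ze^{2\pi i})=f_0(z)^{(-1)^p}$ and $Y_p(ze^{2\pi i})=\pm Y_0(z)$, and (\ref{hyp}) holds for $j=p$ too.

\subsection{Choice of the centre and of the smallest scale}

Allow centres $|c|\le\frac14$ if $P=\emptyset$, and only $c=0$ if $P=\{0\}$. For a radius $\varrho$ write
\[
z=c+\varrho t,\qquad F(\varrho)=T\varrho^{p/2}.
\]
Fix a small $\delta>0$ depending only on $p$. Call a radius $\varrho\in\{2^{-4},2^{-5},\dots\}$
{\em good}\/ for $c$ if $F(\varrho)\ge K$ and, for all $j$,
\begin{equation}
\int_{S_j\cap\{1/2<|t|<8\}}\Bigl|\frac1{F(\varrho)}\frac{d\log f_j}{dt}-\Phi'(t)\Bigr|\,dA(t)\le\delta .
\label{good}
\end{equation}
For each $\nu$ choose $c$ and $r$ so that all the radii from $2^{-4}$ down to $r$ are good for $c$,
and $r$ is as small as possible. The minimum exists because of the condition $F\ge K$.

By (\ref{hyp}), each fixed radius is good for the centre $0$. Hence $r\to0$. Also $c\to0$.
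Otherwise $p\ge3$ and $\lim c\ne0$ lies in some $\hat S_j$. Near this point $f_j'/(Tf_j)$ has a non-zero
limit, which contradicts (\ref{good}) for a small fixed $\varrho$.

\subsection{Estimates across the annulus}

For each of the good radii $\varrho\ge r$ apply Proposition~\ref{p4} to $B_{j-1}$ and $B_j$ in the
variable $t$. Take $F(\varrho)$ in place of $T$, $h=\re\Phi$, and
\[
\Omega=S_{j-1}\cap S_j\cap\{\tfrac12<|t|<8\},\qquad
\Omega'=\Bigl\{1\le|t|\le4,\ \Bigl|\arg t-\frac{2\pi j}p\Bigr|\le\frac\pi{4p}\Bigr\}.
\]
If $\delta$ is small, then $|\varepsilon_{1,2}|\le e^{-c_0K/2}$ on most radial segments and most circular arcs
of $\Omega'$. By Proposition~\ref{p1}, on most of them also $\int|d\log(a_{11}/a_{22})|=O(d)$,
uniformly in $\varrho$.

Choose one such segment for each $\varrho$, and join consecutive segments by such arcs.
We obtain curves $\gamma_1,\dots,\gamma_p$ running from $|z-c|=\frac14$ to $|z-c|=r$. Let $\gamma_0$ be
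$\gamma_p$ turned back by $2\pi$. In the region between $\gamma_j$ and $\gamma_{j+1}$ we use the basis $B_j$.
Denote by $f$ and $Y$ the resulting piecewise meromorphic functions.
By (\ref{switch}), across each $\gamma_j$ the function $Y$ changes by a factor $\pm1+o(1)$, uniformly
along the whole curve.

For almost every $\varrho$ define integrals over the circle $|z-c|=\varrho$, taken piece by piece:
\[
\omega(\varrho)=\frac1{2\pi}\int d\arg Y,\qquad
L(\varrho)=\frac1{2\pi}\int\log|Y|\,d\arg(z-c),\qquad
J(\varrho)=\frac1{2\pi i}\int\frac{d\log f}{\Phi(z-c)} .
\]
Let $n(\varrho)$ be the total number of zeros of $sv_j$ and $sw_j$ in their regions, between this
circle and $\Gamma$. Each region lies in a fixed sector or compact set, so it contains $O(d)$ poles.
The argument principle and (\ref{K}) give
\begin{equation}
\omega(\varrho)+n(\varrho)\le-K+O(d),\qquad r<\varrho<\tfrac18 .
\label{flux}
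\end{equation}
The error here does not grow with the number of scales. By the Cauchy--Riemann equations,
$dL/d\log\varrho=\omega$, apart from jumps of size $o(1)$ at the radii of the joining arcs.

Next apply the residue theorem to $d\log f/\Phi$. By (\ref{switch}), the jump of this form across
$\gamma_j$ is
\[
\frac1\Phi\Bigl(d\log\frac{a_{11}}{a_{22}}+d\log\frac{1+\varepsilon_1}{1+\varepsilon_2}\Bigr).
\]
Integrate the second term by parts and sum a geometric series over the scales. This gives
\begin{equation}
|J(\varrho)-J(\varrho_1)|\le C\,(n(\varrho)+d)\,\varrho^{-p/2},\qquad r<\varrho<\varrho_1<\tfrac18 .
\label{J}
\end{equation}

\subsection{The magnified problem}

\begin{proposition}\label{p6}
Let $\varrho\ge r$ be any sequence of the good radii with $\varrho\to0$. Put $z=c+\varrho t$, and use
$F=F(\varrho)$ in place of $T$.

{\bf a)} On each disc $|t|<R$ the system has a controlled basis, after $s$ is multiplied by a holomorphic
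function without zeros.

{\bf b)} The function $u$ is harmonic, $K=o(F)$, and $n(2\varrho)=O(F)$.

{\bf c)} The ratio $q/\Phi'^2$ is a polynomial in $1/t$ with constant term $1$. For large $|t|$,
the limit $\varphi_j$ of $F^{-1}d\log f_j/dt$ equals $\sqrt q\sim\Phi'$ near the closure of $S_j$.
\end{proposition}

Consider part a). Multiply $v_j$ and $w_j$ by constants so that $m(\det B_j)=0$ and $\log|f_j|$ has
zero mean on $S_j\cap\{1<|t|<2\}$. This does not change $Y_j$. By (\ref{good}), $\log|f_j|=O(F)$ in $L^1$
on each bounded part of $S_j\cap\{|t|>\frac12\}$. By Proposition~\ref{p4}\,b), the transition matrices
between consecutive bases lie in $GL_2(\OO)$. Hence so does the normalized monodromy in the basis $B_0$.

Form $N$ and $\Psi$ from $B_0$ on the disc $|t|<8R$, where $R\ge1$. We have
\begin{equation}
2\max(\ell_{v_j},\ell_{w_j})=\log|Y_j|+\bigl|\log|f_j|\bigr|+\log|\det B_j| .
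\label{NY}
\end{equation}
Together with (\ref{PsiN}), this gives $2\Psi=\log|Y|+O(F)$ in $L^1(1<|t|<8R)$. By (\ref{flux}), $L$
decreases up to $o(1)$. So the mean of $\Psi$ over $4R<|t|<5R$ exceeds its mean over $2R<|t|<3R$ by at
most $O(F)$. By Jensen's formula, $\Delta\Psi$ has mass $O(F)$ in $|t|<2R$. Thus $\Psi$ differs there from a
harmonic function by $O(F)$ in $L^1$. Removing this harmonic function by a factor in $s$ proves a).

The differences $x_v-x_w$ do not depend on $R$ or on this factor. By (\ref{good}),
$x_{v_0}-x_{w_0}$ is not constant. So $u\not\equiv-\infty$ by Theorem~\ref{th2}\,b). The functions $x_v-u/2$
and the measure $\Delta u$ are therefore defined over the whole $t$-plane.

Consider part b). In the $j$-th region $\lim F^{-1}\log|Y|=u_{v_jw_j}\ge u$. Let $E(R)\ge0$ be the mean of
$\lim F^{-1}\log|Y|-u$ over $|t|=R$. By (\ref{flux}), for $R>1$ and in the sense of distributions,
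\[
\frac{dE}{d\log R}\le-\lim\frac KF-\frac1{2\pi}\int_{|t|<R}\Delta u .
\]
Since $E$ stays non-negative as $R\to\infty$, both terms on the right vanish. So $u$ is harmonic and
$K=o(F)$. After the normalization in a), $L/F$ is bounded in $L^1$ on $1<|t|<2$. Hence $\omega\ge-O(F)$
at some radius between $\varrho$ and $2\varrho$. Now (\ref{flux}) gives $n(2\varrho)=O(F)$.

Consider part c). By (\ref{good}), the mean of $|x_{v_j}-x_{w_j}|$ over $S_j\cap\{R<|t|<2R\}$ is
$O(R^{p/2})$. The function $E$ is bounded at infinity. So by (\ref{NY}), the non-negative subharmonic
function $x_*-u/2$ has means $O(R^{p/2})$ over these annuli. It changes by a bounded amount under
$\sigma$, and hence it is $O(|t|^{p/2})$ in every sector. It majorizes $|x_{v_0}-u/2|$.
Caccioppoli's inequality now gives
\[
\int_{R<|t|<2R}|q|\,dA=O(R^p).
\]
Thus $q/\Phi'^2$ is bounded at infinity. Its only possible singularity is a pole at $t=0$, so it is a
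polynomial in $1/t$. Denote its constant term by $\beta^2$.

By (\ref{hopf}), $\varphi_j\in\{0,\pm\sqrt q\}$ almost everywhere. So (\ref{good}) implies
$|\beta-1|\le C\delta$ for a suitable sign of $\beta$. Take $\zeta=\int\sqrt q\,dt\sim\beta\Phi$.
For large $A$, the function $\zeta$ maps a subdomain of $\hat S_j$ conformally onto the angle of opening
$1.8\pi$ with vertex $A\Phi(e^{i\theta_j})$, bisected by the outward vertical ray. This subdomain is simple.
If $\delta$ is small, it contains all distant points of the closure of $S_j$.

By (\ref{good}), $\varphi_j=\sqrt q$ on sets of positive measure in this subdomain where $\re\zeta$ is
arbitrarily large, of either sign. There $x_{v_j}-u/2$ has slope $+\frac12$ and $x_{w_j}-u/2$ has slope
$-\frac12$. By the convexity (\ref{convex}), the same holds everywhere in the subdomain.
So $\varphi_j=\sqrt q$ in it.

It remains to find $\beta$. For large fixed $R$, the average of $J/T$ over the radii in
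$(R\varrho,2R\varrho)$ tends to
\[
\frac1{2\pi i}\oint\frac{\sqrt q}\Phi\,dt=\frac{p\beta}2 .
\]
By (\ref{hyp}), its average over $(\frac1{16},\frac18)$ tends to $p/2$. By (\ref{J}) and part b), these limits
differ by $O(R^{-p/2})$. Hence $\beta=1$, and the proposition is proved.

\subsection{The induction step}

Apply Proposition~\ref{p6} with $\varrho=r$. There are two cases.

\medskip\noindent
{\em Case 1: $q=\Phi'(t-t_0)^2$ for some $t_0$, where $t_0=0$ if $P=\{0\}$.}
The domains $t_0+\hat S_j$ are simple. The convexity argument above gives $\varphi_j=\Phi'(t-t_0)$
throughout them. Put $c_1=c+rt_0$. We claim that all radii from $2^{-4}$ down to $r/2$ are good for $c_1$.

The condition $F(r/2)\ge K$ follows from $K=o(F(r))$. It remains to show that the left--hand side of
(\ref{good}), taken with the centre $c_1$, tends to zero for every sequence of radii $\varrho\ge r/2$.
\begin{itemize}
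\item If $\varrho/r$ is bounded, this follows from the formula for $\varphi_j$.
\item If $\varrho$ does not tend to zero, it follows from (\ref{hyp}), since $c_1\to0$.
\item If $\varrho/r\to\infty$ and $\varrho\to0$, apply Proposition~\ref{p6} at the scale $\varrho$. Now
(\ref{good}) holds also on arbitrarily small annuli about $t=0$. So the polynomial $q/\Phi'^2$ in $1/t$ is
bounded along a sequence $t\to0$, and it equals $1$ identically. By convexity $\varphi_j=\Phi'$ on $\hat S_j$.
Since $(c_1-c)/\varrho\to0$, the claim follows.
\end{itemize}
This contradicts the minimality of $r$.

\medskip\noindent
{\em Case 2: $q$ is not of this form.}
If $P=\emptyset$, then $q$ is a polynomial of degree $p-2$ with at least two distinct zeros. Each has order
less than $p-2$, so the induction hypothesis applies to it. If $P=\{0\}$, then the order of $q$ at the origin
is less than $p-2$ and at least $-2$. The origin is covered by the induction hypothesis or by
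Proposition~\ref{p5}\,b). The other zeros are covered by the theorem for $P=\emptyset$.

So each of these points is surrounded by a small clean curve of index at least $-O(d)$.
By Proposition~\ref{p5}\,a), a large clean circle $|t|=R$ has index at least $-O(d)$.
By Proposition~\ref{p6}\,c), this index can be computed with the bases $B_j$, so it equals $\omega(Rr)+o(1)$.
This contradicts (\ref{flux}), since $K\gg d$. Theorem~\ref{th3} is proved.

\section{Proof of the main theorem}

\subsection{A controlled basis on the whole surface}

Return to the system on $X$. Let $\hat H_1,\dots,\hat H_n$ be the normalized monodromy matrices of a set
of generators. Put
\begin{equation}
T=\kappa+\max_{i,j}\{0,\ m(\tr\hat H_i),\ m(\tr\hat H_i\hat H_j)\}\gg d .
\label{T}
\end{equation}
These traces, and also $(\det\hat H_i)^{\pm1}$, lie in $\OO$. We use a standard lattice argument
(cf.\ \cite{MS}). By the Cayley--Hamilton identity and its polarized form, the $\OO$-algebra generated by
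the $\hat H_i^{\pm1}$ is spanned by $I$ and the products $\hat H_{i_1}\cdots\hat H_{i_l}$ with
$i_1<\dots<i_l$. Applying this algebra to $\OO^2$, we get an invariant finitely generated module.
It is free because $\OO$ is a valuation ring. Let $(e_1,e_2)$ be its basis, multiplied by a constant so that
$m(\det(e_1,e_2))=0$.

Cover $X$ by finitely many coordinate discs, each meeting $P$ at most at its centre. Let $\Psi_\alpha$ be the
corresponding functions. Take a partition of unity $\chi_\alpha$ and put
$\bar\Psi=\sum\chi_\alpha\Psi_\alpha$. By (\ref{PsiN}), $\Psi_\alpha-\bar\Psi=O(T)$ in $L^1$. Hence
\[
\sum_\alpha\int\chi_\alpha\,\Delta\Psi_\alpha=\sum_\alpha\int(\Psi_\alpha-\bar\Psi)\,\Delta\chi_\alpha=O(T).
\]
The $\Psi_\alpha$ are almost subharmonic, so each measure $\chi_\alpha\Delta\Psi_\alpha$ has mass $O(T)$.
Thus $\Delta\bar\Psi/T$ is bounded as a distribution on $X$. After $s$ is multiplied by a constant, the same
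holds for $\bar\Psi/T$. Then the functions $\Psi_\alpha/T$ are bounded in $L^1_{\rm loc}$, and the basis
is controlled.

Since $X$ is compact, Theorem~\ref{th2}\,a) shows that $u$ is a finite constant or is identically $-\infty$.

\subsection{The case of finite $u$}

Apply Proposition~\ref{p2} to $z^{-\kappa}s$ at $z_*$. It gives
$u\le2x_*\le2\lim(\kappa/T)\log|z|+{\rm const}$ near $z_*$. Hence $\kappa=o(T)$. By (\ref{T}), some normalized
monodromy matrix $\hat H$ has $\val{\tr\hat H}=1$.

This implies $q\not\equiv0$. Otherwise all $x_v$ are constant, and $x_{\hat Hv}=x_v$ by (\ref{ultra}).
From the identity
\[
\tr\hat H=\frac{\det(\hat Hv,w)+\det(v,\hat Hw)}{\det(v,w)}
\]
and from (\ref{udef}) we would get $\val{\tr\hat H}\le u_{vw}-u$ for every basis. The right--hand side can
be arbitrarily small, which is a contradiction.

Surround the zeros of $q$ and the points of $P$ by small clean curves $\Gamma_\alpha$.
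Proposition~\ref{p5}\,a), applied to their exterior, gives
\[
\sum_\alpha\ind\Gamma_\alpha\le O(d).
\]
By Theorem~\ref{th3} and Proposition~\ref{p5}\,b), each term is at least $-O(d)$. These two estimates use only
(S1), (S2) and the limits of the ratios $f$. So at $z_*$ they apply to $z^{-\kappa}s$, for which $Y$ is replaced
by $z^{-2\kappa}Y$. The term corresponding to $z_*$ is therefore at least $2\kappa-O(d)$.
We obtain $\kappa=O(d)$, contrary to (\ref{contra}).

\subsection{The case $u\equiv-\infty$}

By Theorem~\ref{th2}\,b), $x_v=x_*+c(v)$ with constants $c(v)$. Let $w$ be one of $e_1,e_2$ with $c(w)=0$.
Put $\|a_1e_1+a_2e_2\|=\max(\val{a_1},\val{a_2})$. For any $A>0$ there is $v$ with $\|v\|=0$ and $c(v)<-A$,
since otherwise $u\ge2x_*-2A$. By (\ref{ultra}), $\val{\det(v,w)}=0$.

For $\sigma$ in any fixed finite set write $\hat H_\sigma w=a_\sigma w+\tilde a_\sigma v$. Here
$\val{\tilde a_\sigma}\le C$ and $c(\hat H_\sigma w)\ge-C$, where $C$ does not depend on $A$. If $A$ is large,
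then $\val{a_\sigma}\ge-C$ and $s\hat H_\sigma w=a_\sigma\,sw\,(1+o(1))$ on clean arcs. So the function
$Y=(sw)^2/D$ obeys
\[
Y\circ\sigma=\frac{a_\sigma^2}{\det\hat H_\sigma}\,Y\,(1+o(1))
\]
there. The increment of $\arg Y$ along a clean arc thus depends on the lift only up to $O(d)$.

At each point of $P$ take clean circles of radii $\varrho_1\approx\frac14$ and $\varrho_2\approx\frac12$.
Join them by a clean radial segment $\theta=\theta_0\approx-\pi$. Define $\omega(\varrho)$ and $L(\varrho)$ as
before, integrating over $\theta_0<\theta<\theta_0+2\pi$. Cut the exterior of the discs $|z|<\varrho_2$
into cells. As in Proposition~\ref{p5}\,a), we get
\begin{equation}
\sum_P\omega(\varrho_2)\le O(d).
\label{sum2}
\end{equation}

Let us bound each term from below. Let $M$ be the normalized local monodromy, and write
$Mw=aw+\tilde av$. The normalization does not affect (\ref{xi}). We have
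$sw_\mu=(a/\mu-1)\,sw+(\tilde a/\mu)\,sv$. If $A$ is large, the last term is $o(e^{-3|\lambda_\mu|}|sw|)$
on the two circles. So on these circles $\Psi_w=\ell_w+V+O(1)$, where
\[
V=\max_\mu\,\max\Bigl\{-\frac{\theta\lambda_\mu}{2\pi},\ \
\log\Bigl|\frac a\mu-1\Bigr|+\frac{\theta\lambda_\mu}{2\pi}+2|\lambda_\mu|\Bigr\}.
\]
By Proposition~\ref{p1}, the means of $V$ on the two circles differ by $O(d)$. By Proposition~\ref{p2},
the mean of $\Psi_w$ increases from $\varrho_1$ to $\varrho_2$ up to $O(d)$. Hence
$L(\varrho_2)-L(\varrho_1)\ge-O(d)$.

On the other hand $dL/d\log\varrho=\omega(\varrho)\le\omega(\varrho_2)+O(d)$, by the argument principle in the
cut annulus. So $\omega(\varrho_2)\ge-O(d)$. At $z_*$ the same argument for $z^{-\kappa}s$ gives
$\omega(\varrho_2)\ge2\kappa-O(d)$. Now (\ref{sum2}) yields $\kappa=O(d)$, again contrary to (\ref{contra}).
Theorem~\ref{th1} is proved.

\section{Examples}

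\subsection{Diffraction kernels with auxiliary poles}

Let $X$ be the surface of the two radicals $\sqrt{k^2-k_1^2}$ and $\sqrt{k^2-k_2^2}$, with fixed wavenumbers
$k_1,k_2$. Such kernels describe plane elastic waves or two acoustic media, and in general they are not
commutative. Consider all matrices $G$ on $X$ that obey the conditions of Theorem~\ref{th1} and have
degree at most $d$. Fix an integer $n\ge Cd$.

Let $E_n(G)$ be the space of rows $y$, analytic in the lower half--plane and continuous up to its boundary,
for which $b^nyG$ has the same properties in the upper half--plane. In other words, $yG$ may have a pole
of order $n$ at $k=i$.

\begin{proposition}
For all these matrices $\dim E_n(G)=2n+2+\kappa_1+\kappa_2$. The space $E_n(G)$ depends analytically on $G$
in the H\"older norm.
\end{proposition}

Indeed, by (\ref{fact}) and Liouville's theorem $y=(p_1,p_2)U$, where $p_j$ is a polynomial in $1/b$ of degree
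at most $n+\kappa_j$. By Theorem~\ref{th1}, $n+\kappa_j\ge0$. So the Fredholm operator whose kernel is
$E_n(G)$ is surjective \cite{CG}, and the kernel of such an operator varies analytically.

Thus a number of poles chosen in advance makes the problem stable for all values of the coefficients.
This includes the values at which the indices jump. The rows of $U$ lie in $E_n(G)$ and are singled out by
the order of $yG$ at $k=i$. The unstable part of the factorization is therefore a problem of linear algebra
of size $O(d)$. In the commutative case a similar finite problem is Jacobi's inversion.

\subsection{Multiplicities of eigenvalues and singular values}

Let $\Pi_\pm$ be the projections of $L^2(\mathbb R)$ onto the Hardy spaces $H^2_\pm$. The Wiener--Hopf operator
with symbol $G$ is unitarily equivalent to $\phi\mapsto\Pi_+(G\phi)$. Its kernel has dimension
$\sum_j\max(-\kappa_j,0)$ \cite{CG}. The Hankel operator with a scalar symbol $g$ is
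$\phi\mapsto\Pi_-(g\phi)$, $\phi\in H^2_+$.

\begin{proposition}
Let a $2\times2$ matrix $G$ and a scalar function $g$ be algebraic and continuous on $\mathbb R\cup\{\infty\}$.

{\bf a)} The eigenvalues of the Wiener--Hopf operator with symbol $G$ that lie outside its essential
spectrum have uniformly bounded geometric multiplicities.

{\bf b)} The non-zero singular values of the Hankel operator with symbol $g$ have uniformly bounded
multiplicities.
\end{proposition}

Part a) is Theorem~\ref{th1} for $G-\lambda I$. For part b), take $\tau>0$ and
\[
G_\tau=\frac1\tau\begin{pmatrix}g&-1\\ g\bar g-\tau^2&-\bar g\end{pmatrix},\qquad\det G_\tau=-1 .
\]
Let $\phi,\phi_1\in H^2_+$ and put $\psi=(g\phi-\phi_1)/\tau$. The column $G_\tau(\phi,\phi_1)^T$ has entries
$\psi$ and $\bar g\psi-\tau\phi$. They lie in $H^2_-$ exactly when $\Pi_-(g\phi)=\tau\psi$ and
$\Pi_+(\bar g\psi)=\tau\phi$. So the multiplicity of $\tau$ is the dimension of the kernel for the symbol $G_\tau$.
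All the matrices $G_\tau$ are meromorphic on one surface and have bounded degree, and Theorem~\ref{th1} applies.

Algebraicity cannot be dropped here. The singular values of a general compact Hankel operator can have
unbounded multiplicities \cite{GG}.

\section{Conclusion}

On a fixed Riemann surface, the partial indices of an algebraic $2\times2$ matrix are bounded by a constant
times its degree. No special structure of the matrix is needed, and the size of its coefficients plays no role.
The finiteness that comes from the genus in the commutative case, and from a differential equation in the
piecewise constant case, therefore holds for all algebraic $2\times2$ kernels.

The theorem bounds the indices but does not compute them. The proof gives no value for the constant, and it
does not show that the constant stays bounded when branch points merge. Matrices of order $3$ and higher
are not covered. For them the limiting problem can have several scales at the same point, and the induction
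used in Theorem~\ref{th3} would have to be extended.

\begin{thebibliography}{99}

\bibitem{Noble}
B. Noble, {\em Methods based on the Wiener--Hopf technique\/} (Pergamon Press, London 1958).

\bibitem{GK}
I. C. Gohberg and M. G. Krein, Systems of integral equations on a half line with kernels depending on the
difference of arguments, {\em Amer. Math. Soc. Transl. (2)\/} {\bf 14} (1960) 217--287.

\bibitem{review}
A. V. Kisil, I. D. Abrahams, G. Mishuris and S. V. Rogosin, The Wiener--Hopf technique, its generalizations
and applications: constructive and approximate methods, {\em Proc. R. Soc. A\/} {\bf 477} (2021),
arXiv:2107.06088.

\bibitem{CG}
K. Clancey and I. Gohberg, {\em Factorization of matrix functions and singular integral operators\/}
(Birkh\"auser, Basel 1981).

\bibitem{Chebotarev}
G. N. Chebotarev, Partial indices for the Riemann boundary problem for a triangular matrix of second order,
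{\em Usp. Mat. Nauk\/} {\bf 11} (1956) 199--202.

\bibitem{Khrapkov}
A. A. Khrapkov, Certain cases of the elastic equilibrium of an infinite wedge with a nonsymmetric notch at the
vertex, subjected to concentrated forces, {\em J. Appl. Math. Mech.\/} {\bf 35} (1971) 625--637.

\bibitem{Moiseev}
N. G. Moiseev, Factorization of matrix functions of special form, {\em Soviet Math. Dokl.\/} {\bf 39} (1989)
264--267.

\bibitem{Zverovich}
E. I. Zverovich, Boundary value problems in the theory of analytic functions in H\"older classes on Riemann
surfaces, {\em Russian Math. Surveys\/} {\bf 26} (1971) 117--192.

\bibitem{Antipov}
Y. A. Antipov and V. V. Silvestrov, Factorization on a Riemann surface in scattering theory,
{\em Quart. J. Mech. Appl. Math.\/} {\bf 55} (2002) 607--654.

\bibitem{Shanin}
A. V. Shanin, Wiener--Hopf matrix factorization using ordinary differential equations in the commutative case,
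arXiv:1301.4000.

\bibitem{ES}
T. Ehrhardt and I. M. Spitkovsky, Factorization of piecewise constant matrix functions and systems of linear
differential equations, arXiv:math/9909016.

\bibitem{Hurd}
R. A. Hurd, The Wiener--Hopf--Hilbert method for diffraction problems, {\em Can. J. Phys.\/} {\bf 54} (1976)
775--780.

\bibitem{SD}
A. V. Shanin and E. M. Doubravsky, Criteria for commutative factorization of a class of algebraic matrices,
arXiv:1211.4424.

\bibitem{Steinmetz}
N. Steinmetz, Eine Verallgemeinerung des zweiten Nevanlinnaschen Hauptsatzes, {\em J. Reine Angew. Math.\/}
{\bf 368} (1986) 134--141.

\bibitem{ESo}
A. E. Eremenko and M. L. Sodin, Value distribution of meromorphic functions and meromorphic curves from the
point of view of potential theory, {\em Algebra i Analiz\/} {\bf 3} (1991), no.~1.

\bibitem{EFS}
A. Eremenko, B. Fuglede and M. Sodin, On the Riesz charge of the lower envelope of $\delta$-subharmonic
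functions, {\em Potential Analysis\/} {\bf 1} (1992) 191--204.

\bibitem{Eremenko}
A. Eremenko, On the second main theorem of Cartan, arXiv:1409.4850.

\bibitem{MS}
J. W. Morgan and P. B. Shalen, Valuations, trees, and degenerations of hyperbolic structures, I,
{\em Ann. of Math.\/} {\bf 120} (1984) 401--476.

\bibitem{FW}
B. Farb and M. Wolf, Harmonic splittings of surfaces, {\em Topology\/} {\bf 40} (2001), arXiv:math/0003051.

\bibitem{Parreau}
A. Parreau, Immeubles affines: construction par les normes et \'etude des isom\'etries,
{\em Contemp. Math.\/} {\bf 262} (2000) 263--302.

\bibitem{KS}
N. J. Korevaar and R. M. Schoen, Sobolev spaces and harmonic maps for metric space targets,
{\em Comm. Anal. Geom.\/} {\bf 1} (1993) 561--659.

\bibitem{GG}
P. G\'erard and S. Grellier, Multiple singular values of Hankel operators, arXiv:1402.1716.

\end{thebibliography}
\end{document}
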